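\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{An elementary proof that quasisymmetric embeddings preserve cotype}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove from the definitions that if a Banach space embeds
quasisymmetrically into a Banach space with non-trivial type and cotype $q$,
then it has cotype $q$. This slightly strengthens a theorem of Naor. The
argument includes a short real-variable proof of Pisier's $K$-convexity
theorem.
\end{abstract}

This note gives a simpler proof of the main theorem of Naor's
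paper~\cite{Naor}. The original proof rests on three substantial results: the
Maurey--Pisier theorem~\cite{MP76}, the sharp metric cotype inequality of
Mendel and Naor~\cite[Theorem~4.1]{MN08}, and, through that inequality,
Pisier's $K$-convexity theorem~\cite{Pis82}, whose proof uses holomorphic
semigroups. We avoid the first two by working directly with the vectors whose
cotype inequality is to be proved, and we prove the third by averaging over
random partitions. No tool beyond the inequalities of Jensen, H\"older and
Minkowski and Fubini's theorem is needed.

Let $\eta:(0,\infty)\to(0,\infty)$ be an increasing function which tends to
$0$ at $0$. An injective map $f:Y\to X$ between metric spaces is a
quasisymmetric embedding with modulus $\eta$ if
$$
d_X(f(x),f(y))\le \eta\left(\frac{d_Y(x,y)}{d_Y(x,z)}\right)d_X(f(x),f(z))
$$
whenever $x,y,z\in Y$ are distinct. Such maps are continuous, and their
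compositions are again quasisymmetric. See~\cite{Hei01} for background.

V\"ais\"al\"a~\cite[Problem~8.3.1]{Vai99} asked whether all separable
infinite-dimensional Banach spaces are quasisymmetrically equivalent, and
Naor showed that cotype is an obstruction. The metric cotype inequality which
he used has since been revisited. Naor and
Schechtman~\cite[Theorem~5.2]{NS16} proved a variant of it, again from
$K$-convexity. Eskenazis, Mendel and Naor~\cite{EMN19} found a martingale
proof for $q$-barycentric targets, a class which does not cover all Banach
spaces with non-trivial type and cotype $q$. Naor's assumption of non-trivial
type cannot be dropped: a recent preprint of Cheng and Liu~\cite{CL26} shows
that the snowflakes of $c_0$ embed isometrically into spaces of finite cotype.

We fix some notation. Banach spaces are regarded as real, and $\E_\e$ is the
average over $\e\in\{-1,1\}^n$. A Banach space $X$ has type $p\in[1,2]$ with
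constant $T$, respectively cotype $q\in[2,\infty)$ with constant $C$, if all
finite sequences $x_1,\ldots,x_n\in X$ satisfy
$$
\E_\e\Biggl\|\sum_{j=1}^n\e_jx_j\Biggr\|_X^p\le T^p\sum_{j=1}^n\|x_j\|_X^p,
\qquad\text{respectively}\qquad
\sum_{j=1}^n\|x_j\|_X^q\le C^q\E_\e\Biggl\|\sum_{j=1}^n\e_jx_j\Biggr\|_X^q.
$$
Non-trivial type means type $p$ for some $p>1$, and $q_X\in[2,\infty]$ is the
infimum of those $q$ for which $X$ has cotype $q$. For $h:\{-1,1\}^n\to X$ put
$\|h\|_q=(\E_\e\|h(\e)\|_X^q)^{1/q}$. We write
$h=\sum_{A\subseteq\{1,\ldots,n\}}\widehat h(A)W_A$, where
$W_A(\e)=\prod_{j\in A}\e_j$ and $\widehat h(A)=\E_\e[W_A(\e)h(\e)]$. The
Rademacher projection of $h$ is $\Rad h=\sum_{|A|=1}\widehat h(A)W_A$.

\begin{theorem}\label{thm:main}
Suppose that a Banach space $Y$ embeds quasisymmetrically into a Banach space
$X$ of non-trivial type. If $X$ has cotype $q$, then so does $Y$. In
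particular, $q_Y\le q_X$.
\end{theorem}

The last assertion is Naor's theorem. The type of $X$ enters only through the
following statement, which we prove after the theorem.

\begin{lemma}[Pisier~\cite{Pis82}]\label{lem:rad}
If $X$ has non-trivial type and $2\le q<\infty$, then there is $K<\infty$ such
that $\|\Rad h\|_q\le K\|h\|_q$ for all $n$ and all $h:\{-1,1\}^n\to X$.
\end{lemma}

From the proof of~\cite[Theorem~4.1]{MN08} we borrow the idea of reading the
Rademacher coefficients of the increments of a map as differences of local
averages, and then telescoping. In place of the torus $\Z_m^n$ we use an
almost translation invariant measure on $Y$, in the spirit of the invariant
means of~\cite{AMM85}. This lets each vector take its own number of steps, so
there is no need to find copies of $\ell_r^n$ in $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f:Y\to X$ be a quasisymmetric embedding with modulus $\eta$ and $f(0)=0$.
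Let $C$ be the cotype $q$ constant of $X$, and fix $L\ge2$ with
$\eta(1/L)\le1/16$. Take non-zero $y_1,\ldots,y_n\in Y$, scaled so that
$S_\e=\sum_j\e_jy_j$ satisfies $\E_\e\|S_\e\|_Y^q=1$. Since
$y_j=\E_\e[\e_jS_\e]$, we have $\|y_j\|_Y\le1$. It suffices to show that
$\sum_j\|y_j\|_Y^q\le(4CKL)^q$, and we may assume that $y_1,\ldots,y_n$ span
$Y$.

Put $D=n+2L$, and let $Z$ be the space $L_q(Y,e^{-\|x\|_Y/D}dx;X)$, where $dx$
is Lebesgue measure on $Y$. The translations $\tau_ug(x)=g(x+u)$ are bounded
on $Z$, with norm at most $e^{1/q}\le2$ when $\|u\|_Y\le D$. Quasisymmetry at
the points $x,2x,0$ gives $\|f(2x)\|_X\le(1+\eta(1))\|f(x)\|_X$. Hence the
continuous map $f$ has polynomial growth, and $f\in Z$. The number
$$
\omega=\sup_{\|u\|_Y\le1}\|\tau_uf-f\|_Z
$$
is therefore finite, and it is positive since $f$ is injective. We have
\begin{align}
\|\tau_uf-f\|_Z&\le2(1+\|u\|_Y)\,\omega&&\text{if }\|u\|_Y\le D,
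\label{eq:upper}\\
\|\tau_vf-f\|_Z&\ge16\,\omega&&\text{if }\|v\|_Y\ge L.\label{eq:lower}
\end{align}
For~\eqref{eq:upper}, cut the segment $[0,u]$ into $\lceil\|u\|_Y\rceil$ equal
steps, each of which contributes at most $2\omega$. For~\eqref{eq:lower}, note
that $\|f(x+v)-f(x)\|_X\ge16\|f(x+u)-f(x)\|_X$ for all $x$ and all
$\|u\|_Y\le1$, by the choice of $L$.

Define $d_j=\E_\e[\e_j\tau_{S_\e}f]\in Z$. For fixed $x$, the Rademacher
projection of $\e\mapsto f(x+S_\e)-f(x)$ is $\sum_j\e_jd_j(x)$. Apply the
cotype inequality and Lemma~\ref{lem:rad}, integrate over $x$, and
use~\eqref{eq:upper}. This gives
\begin{equation}\label{eq:sum}
\sum_{j=1}^n\|d_j\|_Z^q\le(CK)^q\E_\e\|\tau_{S_\e}f-f\|_Z^q\le(4CK\omega)^q.
\end{equation}

To bound $\|d_j\|_Z$ from below, fix $j$ and let
$g=\E_\e[\tau_{S_\e-\e_jy_j}f]$, so that $2d_j=\tau_{y_j}g-\tau_{-y_j}g$. By
Jensen's inequality $\E_\e\|S_\e-\e_jy_j\|_Y\le1$, and so~\eqref{eq:upper}
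gives $\|g-f\|_Z\le4\omega$. Put $m=\lfloor L/\|y_j\|_Y\rfloor$ and $v=2my_j$.
Then $L\le\|v\|_Y\le2L$ and
$$
\tau_vg-g=2\sum_{i=1}^m\tau_{(2i-1)y_j}d_j.
$$
It follows from~\eqref{eq:lower} that
$$
16\omega\le\|\tau_vf-f\|_Z\le\|\tau_vg-g\|_Z+3\|g-f\|_Z
\le4m\|d_j\|_Z+12\omega.
$$
Thus $\|d_j\|_Z\ge\omega/m\ge\omega\|y_j\|_Y/L$. Substituting this
in~\eqref{eq:sum} yields $\sum_j\|y_j\|_Y^q\le(4CKL)^q$.
\end{proof}

We turn to the lemma. As in~\cite{Pis82}, we view the noise operator as an
average of conditional expectations. One random partition shows that this
operator is eventually small on functions of mean zero, and a second shows
that it must then decay linearly. The link between such decay and
$K$-convexity is known by way of Pisier's theorem;
see~\cite[Section~5]{MN14}. Random splitting of coordinates is a standard
decoupling device, and the final iteration is modeled on the proof of
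Marchaud's inequality in approximation theory. We have not seen the resulting
proof elsewhere.

\begin{proof}[Proof of Lemma~\ref{lem:rad}]
Let $X$ have type $p\in(1,2]$ with constant $T$. For $0<t\le1$ define
$$
R_th=\sum_{A\ne\emptyset}t^{|A|}\widehat h(A)W_A,
$$
and let $N(t)$ be the supremum over $n$ of the norm of $R_t$ with respect to
$\|\cdot\|_q$. Fix an integer $k$ such that
$\theta:=(T^pk^{1-p})^{1/q}\le1/8$. We claim that
\begin{equation}\label{eq:N}
N(1/k)\le\frac12\qquad\text{and}\qquad 2N(t/2)\le N(t)+N(t)^2.
\end{equation}

To prove the first inequality, let $x_1,\ldots,x_k\in X$ and
$M=(\frac1k\sum_i\|x_i\|_X^q)^{1/q}$. Since $\|\sum_i\delta_ix_i\|_X\le kM$
for all $\delta\in\{-1,1\}^k$, and $\sum_i\|x_i\|_X^p\le kM^p$, the type
inequality gives
\begin{equation}\label{eq:type}
\E_\delta\Biggl\|\sum_{i=1}^k\delta_ix_i\Biggr\|_X^q
\le(kM)^{q-p}\,T^pkM^p=(\theta kM)^q.
\end{equation}
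Given a partition of $\{1,\ldots,n\}$ into possibly empty sets
$I_1,\ldots,I_k$, put
$$
h_i=\E\bigl[h\mid(\e_j)_{j\in I_i}\bigr]-\E h
=\sum_{\emptyset\ne A\subseteq I_i}\widehat h(A)W_A.
$$
The $h_i$ are independent, have mean zero, and satisfy
$\|h_i\|_q\le2\|h\|_q$. If $(h_i')$ is an independent copy of $(h_i)$, then
the differences $h_i-h_i'$ are independent and symmetric. So Jensen's
inequality, the triangle inequality and~\eqref{eq:type} give
$$
\Biggl\|\sum_{i=1}^kh_i\Biggr\|_q
\le\Biggl\|\sum_{i=1}^k(h_i-h_i')\Biggr\|_q
\le2\Biggl(\E_\delta\Biggl\|\sum_{i=1}^k\delta_ih_i\Biggr\|_q^q\Biggr)^{1/q}
\le4\theta k\|h\|_q\le\frac k2\|h\|_q.
$$
Now assign each coordinate to one of the $k$ sets independently and uniformly.
Then $A\subseteq I_i$ with probability $k^{-|A|}$, so the average of
$\sum_ih_i$ over the partition is $kR_{1/k}h$. Hence $N(1/k)\le1/2$.

To prove the second inequality, for $I\subseteq\{1,\ldots,n\}$ let $R_t^I$ be
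the operator $R_t$ acting on the variables $(\e_j)_{j\in I}$, with the other
variables held fixed (so $R_t^\emptyset=0$). By Fubini's theorem its norm is
at most $N(t)$. The product $R_t^IR_t^{I^c}$ multiplies $\widehat h(A)$ by
$t^{|A|}$ if $A$ meets both $I$ and $I^c$, and by $0$ otherwise. When $I$ is
uniformly random, a non-empty set $A$ meets both with probability
$1-2\cdot2^{-|A|}$. Therefore
$$
\E_I\bigl[R_t^IR_t^{I^c}\bigr]=R_t-2R_{t/2},
$$
and the triangle inequality completes the proof of~\eqref{eq:N}.

Put $a_i=N(2^{-i}/k)$. By~\eqref{eq:N} we have $a_0\le1/2$ and
$2a_{i+1}\le a_i(1+a_i)$. Induction gives $a_i\le\frac12(3/4)^i$, and
consequently
$$
2^ia_i\le a_0\prod_{l<i}(1+a_l)\le\frac{e^2}{2}<4.
$$
Since $\Rad h=\lim_{t\to0}R_th/t$, taking $t=2^{-i}/k$ proves the lemma with
$K=4k$.
\end{proof}

As in~\cite{Naor}, the theorem combines with known embeddings to settle the
case of the $L_p$ spaces.

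\begin{corollary}[Naor~\cite{Naor}]
Let $0<p,q<\infty$. A quasisymmetric embedding of $L_p$ into $L_q$ exists
exactly when $p\le\max\{q,2\}$.
\end{corollary}

\begin{proof}
The case $p=q$ is trivial. If $q<p\le2$, then $L_p$ is linearly isometric to a
subspace of $L_q$ (see~\cite[Chapter~III.A]{Woj91}). If $p<q$, we use the
snowflake embedding of~\cite{MN04}, namely
$\Phi\varphi(s,t)=(e^{it\varphi(s)}-1)|t|^{-(1+p)/q}$. It takes values in the
complex space $L_q([0,1]\times\R)$, which is isomorphic to $L_q$. A change of
variable in $t$ gives
$\|\Phi\varphi-\Phi\psi\|_q^q=c_{p,q}\|\varphi-\psi\|_p^p$ with
$0<c_{p,q}<\infty$, so $\Phi$ is quasisymmetric.

Conversely, let $r=\max\{q,2\}$. If $L_p$ embeds quasisymmetrically into
$L_q$, then by composition it does so into $L_r$, which has type $2$ and
cotype $r$. If $p>r$, then Theorem~\ref{thm:main} implies that $L_p$ has
cotype $r$. This fails for disjointly supported unit vectors.
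\end{proof}

\end{document}
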